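\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\K{\mathbb K}
\def\E{\mathbb E}
\def\cW{\mathcal W}
\def\cE{\mathcal E}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cG{\mathcal G}
\def\1{{\bf 1}}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Small values of signed Dirichlet sums]{Small values of signed Dirichlet sums and fractional parts of large phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every complex $s\notin\{0,-1,-2,\dots\}$ with $\re s\le 1$ and every large $N$, we find signs $a_n\in\{-1,1\}$ such that
\[
\Big|\sum_{n\le N}\frac{a_n}{n^s}\Big|\le \exp\big(-N^{2/5-o(1)}\big).
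\]
For general exponents, earlier methods stopped at $\exp(-c\log^2N)$. We obtain the same improvement for the gaps between divisors of $N!$. For signed sums of reciprocals of primes we raise the exponent from $1/3$ to $1/2$. The main ingredient is a lower bound for the distance from the integers of phases such as $tn^{\alpha}$ and $t\log n$, valid as soon as $N\gg\log^2|t|$. It is combined with a growth argument for subset sums.
\end{abstract}

\maketitle

\section{Introduction}
Let $g(1),g(2),\dots$ be real or complex numbers, and let
\[
\mathfrak m_N(g,z):=\min_{a_n\in\{-1,1\}}\Big|\sum_{n\le N}a_ng(n)-z\Big|.
\]
There are $2^N$ choices of signs, so in the absence of an obstruction one expects $\mathfrak m_N(g,z)$ to be close to exponentially small. For smooth $g$ the classical source of cancellation is differencing. For instance, $2^j$ consecutive Thue--Morse signs annihilate all polynomials of degree less than $j$. Each new order of cancellation doubles the number of terms, and this leads to bounds of the shape
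\begin{equation}\label{e:classical}
\exp(-c\log^2N).
\end{equation}

For $g(n)=1/n$, the bound \eqref{e:classical} was proved for every target by Bettin, Molteni and Sanna \cite{BMS18}. It was lowered to $\exp(-N^{1/3-\epsilon})$ in the paper of Gambini, Tonon and Zaccagnini \cite{GTZ20}, with an addendum by Benatar and Nishry. Recently Klurman, Munsch and Sun \cite{KMS} obtained stretched exponential bounds for sums over dense sets and for completely multiplicative signs. These results rest on one arithmetic fact: if $t/n$ is close to an integer, then $n$ divides an integer close to $t$.

Nothing of this kind is available for $g(n)=n^{-s}$ with a general exponent. In \cite{BMS20} it is pointed out that, for $0<s\le1$ and almost every target, greedy signs give \eqref{e:classical} along a subsequence, and the problem in higher dimensions is proposed. We know of no better bound for general $s$. Our first result shows that stretched exponential cancellation needs no arithmetic, and that it holds with an exponent larger than $1/3$. Throughout, $s=\sigma+i\tau$, and we put $\K=\R$ if $s$ is real and $\K=\C$ otherwise.

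\begin{theorem}\label{t:main}
Let $\re s\le 1$ and $s\notin\{0,-1,-2,\dots\}$, and let $z\in\K$. For every sufficiently large $N$ there are $a_1,\dots,a_N\in\{-1,1\}$ such that
\[
\Big|\sum_{n\le N}\frac{a_n}{n^s}-z\Big|\le\exp\Big(-\frac{N^{2/5}}{4(\log N)^2}\Big).
\]
\end{theorem}

Both conditions on $s$ are necessary. The sums are integers when $s=0,-1,-2,\dots$, and they are bounded when $\re s>1$. At $s=1$ arithmetic gives more (compare Theorem \ref{t:primes} below and \cite{LS}), so the interest of Theorem \ref{t:main} lies in the other values of $s$.

The role of $s=0$ is taken by $g(n)=\log n$, whose signed sums describe divisors of $N!$. Berend and Harmse \cite{BH93} bounded the relative gaps between the divisors near $\sqrt{N!}$ by a quantity of the shape \eqref{e:classical}; see \cite{Hu26} for a recent use of their bound. We prove the following.

\begin{theorem}\label{t:factorial}
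Let $\epsilon>0$, let $N$ be sufficiently large, and let $(N!)^{\epsilon}\le x\le (N!)^{1-\epsilon}$. Then $N!$ has a divisor $m$ with
\[
1\le \frac mx\le 1+\exp\Big(-\frac{N^{2/5}}{4(\log N)^2}\Big).
\]
In particular, for every large $x$ there is an integer with no prime factor exceeding $\log x$ between $x$ and $x+x\exp\big(-(\log x)^{2/5}/(\log\log x)^3\big)$.
\end{theorem}

The exponent $1/3$ in \cite{GTZ20,KMS} comes from sums over primes. Our method improves this case as well.

\begin{theorem}\label{t:primes}
There is an absolute constant $c>0$ such that, for every $z\in\R$ and all sufficiently large $N$, there are $a_p\in\{-1,1\}$ with
\[
\Big|\sum_{p\le N}\frac{a_p}{p}-z\Big|\le\exp\Big(-c\frac{N^{1/2}}{(\log N)^2}\Big).
\]
\end{theorem}

Korsky \cite{Ko26} reached the exponent $1/2$ in a related problem of Erd\H os and Graham, where the fractions may be repeated. In Theorem \ref{t:primes} each prime occurs only once.

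\subsection{Fractional parts of large phases.}
To prove Theorems \ref{t:main} and \ref{t:factorial} we must show that the numbers $tg(n)$ cannot all be close to integers, for $t$ as large as $\exp(N^{2/5})$. This is far outside the usual range. Vinogradov's method \cite[Chapter 8]{IK} treats phases of size $T$ when $\log T\ll(\log N)^{3/2}$, and differencing loses more than any power of $N$ once $\log T/\log^2N\to\infty$. Write $\|u\|$ for the distance from $u$ to the nearest integer.

\begin{theorem}\label{t:phase}
Let $s\in\C\setminus\{-1,-2,\dots\}$. There are constants $c,C>0$ and $0<\kappa<1/2$, depending only on $s$, with the following property. Let $T>0$ and $X\ge C\log^2(T+2)$, and let $F:(0,\infty)\to\R$ satisfy
\begin{equation}\label{e:phase}
F'(x)=\frac TX\re\big(\theta\,(x/X)^{-s-1}\big),\qquad \theta\in\K,\quad|\theta|=1.
\end{equation}
Then for every real $\beta$,
\[
\sum_{\substack{n\in\Z\\ \kappa X<n+\beta\le X}}\|F(n+\beta)\|^2\ge cX\min\Big(T^2,\frac1{\log^2(T+2)}\Big).
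\]
\end{theorem}

One may add any constant to $F$, and $1-\cos2\pi u\ge8\|u\|^2$. So Theorem \ref{t:phase} gives a small saving in exponential sums of polylogarithmic length. For example, with absolute constants,
\begin{equation}\label{e:zeta}
\Big|\sum_{n\le N}n^{it}\Big|\le N\Big(1-\frac{c}{\log^2t}\Big)\qquad (t\ge2,\ N\ge C\log^2t).
\end{equation}

\begin{Rem}
For the special phase $t\log n$ one can also use the zeta function. A zero-free half-plane $\re s>\Theta$ gives cancellation in $\sum_{p\le N}p^{it}$ for $N\ge(\log t)^{1/(1-\Theta)+\epsilon}$. The saving is much larger than in \eqref{e:zeta}, but the range is shorter. The value $\Theta=7/8$ of \cite{OAI} requires $N\ge(\log t)^{8+\epsilon}$, while the range in \eqref{e:zeta} is the one that corresponds to the Riemann Hypothesis. We use no information about zeros.
\end{Rem}

\begin{Rem}
We do not expect the exponents $2/5$ and $1/2$ to be optimal; counting suggests that both should be $1$. Also, the signs in Theorem \ref{t:main} are unconstrained, and we do not know how to make them multiplicative for general $s$.
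\end{Rem}

Let us describe the proofs. Suppose that $F$ has size $T$ and is nearly integer valued. By the pigeonhole principle we find a combination
\[
\xi(z)=\sum_{m<M}x_mF(z+m),\qquad x_m\in\{-1,0,1\},\quad M\asymp\log^2T,
\]
which is small for large $z$ and is still nearly integer valued. As $z$ decreases, an inequality of Markov type prevents $\xi$ from jumping from one integer to another, so $\xi$ stays small. On the other hand, the singularity of $F$ at the origin forces $\xi$ to reach size $Te^{-O(\sqrt M)}>1$. Finding a recurrence by pigeonholing and then propagating it goes back to Thue and Pisot, who studied $\|\lambda\alpha^n\|$ in this way \cite{Pi46}. We control the accumulated errors by the partial colouring method of Beck and Spencer \cite{Be81,Sp85}. The lower bound for $\xi$ is modelled on the work of Borwein, Erd\'elyi and K\'os \cite{BEK} on polynomials with bounded coefficients.

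Inserted into the Fourier argument of \cite{BMS18,KMS}, Theorem \ref{t:phase} would give the exponent $1/3$. To do better we let the set of subset sums grow one element at a time, following an idea of Erd\H os and Heilbronn \cite{EH64} and Olson \cite{Ol68}. The rate of growth is governed by $\|tg(n)\|$ rather than by its square, and a small set of bad frequencies can be ignored.

In Section \ref{S:key} we prove the resulting criterion, Lemma \ref{l:key}, and illustrate it by proving Theorem \ref{t:primes}. Section \ref{S:phase} contains the proof of Theorem \ref{t:phase}. In Section \ref{S:proofs} we combine the two and prove Theorems \ref{t:main} and \ref{t:factorial}.

\section{Small scale distribution of signed sums}\label{S:key}
In this section $d\in\{1,2\}$, $N$ is large, $\ell=\log N$, and $|B|$ is the Lebesgue measure of $B\subset\R^d$. For a finite list $\cW$ of vectors in $\R^d$, put
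\[
\Sigma(\cW)=\Big\{\frac12\sum_{w\in\cW}a_ww:\ a_w\in\{-1,1\}\Big\},\qquad r(\cW)=\frac12\min_{|\theta|=1}\sum_{w\in\cW}|\theta\cdot w|.
\]
The set $\Sigma(\cW)$ is a translate of the set of subset sums of $\cW$. We first record a standard fact.

\begin{lemma}[Rounding]\label{l:round}
If $|z|\le r(\cW)$, then $z$ lies within $\max_{w\in\cW}|w|$ of $\Sigma(\cW)$.
\end{lemma}

\begin{proof}
The convex set $\{\frac12\sum y_ww:|y_w|\le1\}$ has support function $\frac12\sum|\theta\cdot w|$, so it contains $z$. An extreme point of the polytope of vectors $(y_w)$ representing $z$ has at most $d\le2$ coordinates with $|y_w|<1$. Round these to the nearest sign.
\end{proof}

\begin{lemma}\label{l:key}
Let $3\ell\le D_0\le k/6$ and $k\le N$. Let $\cW_1,\dots,\cW_4$ be lists of at most $N$ vectors each in the unit ball of $\R^d$, and assume the following.
\begin{enumerate}
\item For $j=1,2$ and each $D\in[D_0,k]$, there are $\gamma>0$ and $\cE_D\subset\R^d$ with $|\cE_D|\le e^{D/2}$ such that
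\[
\sum_{w\in\cW_j}\min(\|t\cdot w\|,\gamma)\ge\ell^3\max(D,\gamma k)\qquad(|t|\le e^k,\ t\notin\cE_D).
\]
\item For $1/100\le|t|\le e^k$ we have $\sum_{w\in\cW_3}\|t\cdot w\|^2\ge2D_0$.
\end{enumerate}
Then every $z$ with $|z|\le r(\cW_4)-\#\cW_1-\#\cW_2-4$ lies within $5e^{-k/3}$ of $\Sigma(\cW_1\cup\dots\cup\cW_4)$.
\end{lemma}

\begin{proof}
Put $\eta=e^{-k/3}$. The main task is to show that
\begin{equation}\label{e:growth}
\big|\Sigma(\cW_j)+[0,\eta]^d\big|\ge e^{-D_0}\qquad(j=1,2).
\end{equation}

\emph{Step 1: the effect of one translation.} Let $B$ be a finite union of translates of $[0,\eta]^d$. By Plancherel's theorem,
\[
\partial(w):=\frac{|(B+w)\setminus B|}{|B|}=\int(1-\cos2\pi t\cdot w)\,d\nu(t),\qquad d\nu(t)=\frac{|\widehat{\1_B}(t)|^2}{|B|}\,dt,
\]
where $\nu$ is a probability measure with density at most $|B|$.

Every line parallel to a coordinate axis meets $B$ in intervals of length at least $\eta$. Hence $\partial(u{\bf e}_h)\le u/\eta$ for each coordinate vector ${\bf e}_h$ and $u>0$. Averaging over $0<u<U$ gives $\nu(|t_h|\ge1/U)\le2U/\eta$. With $U=2e^{-k}$ we get
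\begin{equation}\label{e:high}
\nu(|t|>e^k)\le 8e^{-2k/3}.
\end{equation}

By the triangle inequality, $\partial(hw)\le h\,\partial(w)$ for $h\in\mathbb N$. Also $|\sum_{h\le m}e^{2\pi ihu}|\le m/2$ when $\|u\|\ge1/m$. Therefore
\[
m\,\partial(w)\ge\frac1m\sum_{h\le m}\partial(hw)\ge\frac12\,\nu\big(\|t\cdot w\|\ge1/m\big).
\]
Multiplying by $4/m$ and summing over the powers of two $2\le m\le N^2$, we obtain
\begin{equation}\label{e:linear}
\int\|t\cdot w\|\,d\nu(t)\le12\ell\,\partial(w)+2N^{-2}.
\end{equation}

\emph{Step 2: proof of \eqref{e:growth}.} After adding zero vectors, we may assume that $\cW_j$ has exactly $N$ entries. List them in a uniformly random order $w_1,\dots,w_N$, and put
\[
B_0=[0,\eta]^d,\qquad B_{m}=B_{m-1}\cup(B_{m-1}+w_m),\qquad\Delta_m=-\log|B_m|.
\]
The set $B_N$ is a translate of the set in \eqref{e:growth}. If \eqref{e:growth} fails, then $D_0<\Delta_m\le k$ for all $m$ and all orderings.

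Let $\cR_m$ be the list of entries not among the first $m$. Let $\cG_m$ be the event that, for every $D=2^aD_0\le k$ with $a\in\Z_{\ge0}$,
\[
\sum_{w\in\cR_m}\|t\cdot w\|\ge\ell^3D/5\qquad(|t|\le e^k,\ t\notin\cE_D).
\]
This event is determined by the first $m$ steps, and $\cG_{m+1}\subset\cG_m$.

Put $m_0=\lfloor N/2\rfloor$. For fixed $D$ and $t$ as above, the sum of $\min(\|t\cdot w\|,\gamma)$ over $\cR_{m_0}$ has terms in $[0,\gamma]$ and mean at least $\frac12\ell^3\max(D,\gamma k)$. By the Chernoff bound, which remains valid for sampling without replacement \cite{Ho63}, it is less than half its mean with probability at most $e^{-\ell^3k/16}$. We apply this to all $D$ and to a $1/N$-net of the admissible $t$, which makes at most $e^{6k}$ pairs. Moving $t$ by $1/N$ changes the sum by at most $1$. Hence $\mathbb P(\cG_{m_0})\ge1/2$.

Suppose that $\cG_m$ holds. Apply Step 1 to $B=B_m$, and choose $D=2^aD_0$ in $(\Delta_m/2,\Delta_m]$. Then $\nu(\cE_D)\le e^{D/2-\Delta_m}\le e^{-D_0/2}$. So by \eqref{e:high}, the admissible $t$ have $\nu$-measure at least $1/2$, and \eqref{e:linear} gives
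\[
\sum_{w\in\cR_m}\partial(w)\gg\ell^2\Delta_m.
\]
The next vector is uniformly distributed in $\cR_m$, and
\[
\Delta_m-\Delta_{m+1}=\log(1+\partial(w_{m+1}))\ge\partial(w_{m+1})/2.
\]
It follows that, for an absolute constant $c'>0$,
\[
\E[\Delta_{m+1}\1_{\cG_{m+1}}]\le\E[\Delta_{m+1}\1_{\cG_{m}}]\le(1-c'\ell^2/N)\,\E[\Delta_m\1_{\cG_m}].
\]
Iterating, $D_0/2\le\E[\Delta_{m_0}\1_{\cG_{m_0}}]\le Ne^{-c'\ell^2/3}$, which is false for large $N$. This proves \eqref{e:growth}.

\emph{Step 3: filling a ball.} For $j=1,2$, the set in \eqref{e:growth} is covered by at most $N^3\le e^{D_0}$ unit cubes. So it meets some unit cube, with centre $z_j$ say, in measure at least $e^{-2D_0}$. Let $Y_j$ be uniform on this intersection. Let $Y_3=\frac12\sum_{w\in\cW_3}a_ww$ with uniformly random signs, let $Y_4$ be uniform on $[-\eta,\eta]^d$, and take all four variables independent. Put $z_0=z_1+z_2$, so that $|z_0|\le\#\cW_1+\#\cW_2+4$.

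Write $\phi_j(t)=\E e^{-2\pi it\cdot Y_j}$. By Plancherel's theorem, $\int|\phi_1\phi_2|\le e^{2D_0}$. Hence $Y_1+\dots+Y_4$ has the continuous density
\[
f(y)=\int\phi_1(t)\phi_2(t)\phi_3(t)\phi_4(t)e^{2\pi it\cdot y}\,dt .
\]
We claim that $f(y)>0$ whenever $|y-z_0|\le1$.

We have $\phi_3(t)=\prod_w\cos(\pi t\cdot w)$ and $|\cos\pi u|\le e^{-2\|u\|^2}$. So $|\phi_3(t)|\le e^{-4D_0}$ for $1/100\le|t|\le e^k$, by (2). For $|t|>e^k$ we have $|\phi_4(t)|\le(\eta|t|)^{-1}\le e^{-4D_0}$. Thus the range $|t|\ge1/100$ contributes at most $e^{-2D_0}\le N^{-6}$ in absolute value.

For $|t|<1/100$ we have $\phi_3(t)\phi_4(t)\ge0$ and
\[
\re\big(\phi_1(t)\phi_2(t)e^{2\pi it\cdot y}\big)=\E\cos\big(2\pi t\cdot(y-Y_1-Y_2)\big)\ge1/2.
\]
Moreover $\phi_3(t)\phi_4(t)\ge1/2$ for $|t|\le1/(10N)$. So this range contributes $\gg N^{-2}$ to the real part, and the claim follows.

In particular, every $y$ with $|y-z_0|\le1$ lies within $5\eta$ of $\Sigma(\cW_1\cup\cW_2\cup\cW_3)$. Finally, Lemma \ref{l:round} gives $v\in\Sigma(\cW_4)$ with $|z-z_0-v|\le1$, and we take $y=z-v$.
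\end{proof}

We first apply the lemma in the arithmetic case. The divisor count below is the one used in \cite{BMS18,GTZ20,KMS}.

\begin{proof}[Proof of Theorem \ref{t:primes}]
Put $a_p=1$ for $p\le\ell^2$. These primes contribute $O(\log\log\ell)$, while $\sum_{\ell^2<p\le N/2}1/p\sim\log\ell$. By Lemma \ref{l:round}, the signs for $\ell^2<p\le N/2$ can be chosen so that
\[
z':=\frac N4\Big(z-\sum_{p\le N/2}\frac{a_p}p\Big)\ll\frac N{\ell^2}.
\]
Distribute the numbers $w_p=N/(2p)$, for $N/2<p\le N$, into lists $\cW_1,\cW_2,\cW_3$ of length $m=\lfloor N/(100\ell)\rfloor$ and a remaining list $\cW_4$. Then $r(\cW_4)\ge10m$ by the prime number theorem. Take
\[
k=\frac{\sqrt N}{600\ell^2},\qquad\gamma=\frac1{1000k},\qquad D_0=3\ell.
\]

Let $1/100\le|t|\le e^k$. If $\|tw_p\|\le\gamma$, then $p$ divides an integer within $\gamma N$ of $tN/2$. Such an integer is nonzero and has at most $2k/\ell$ prime factors larger than $N/2$. So there are at most $(2\gamma N+1)2k/\ell\le m/2$ such primes.

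Thus each of $\cW_1,\cW_2,\cW_3$ has at least $m/2$ entries with $\|tw\|>\gamma$. Since $\gamma m/2\ge\ell^3k$ and $\gamma^2m/2\ge2D_0$, Lemma \ref{l:key} applies with $\cE_D=[-1/100,1/100]$. It gives signs for which $\frac N4\sum_{N/2<p\le N}a_p/p$ is within $5e^{-k/3}$ of $z'$.
\end{proof}

\section{Fractional parts of large phases and proof of Theorem \ref{t:phase}}\label{S:phase}
From now on constants may depend on $s$. We begin with two consequences of Hadamard's three circles theorem. For a real interval $I$ of length $2l$ and $\rho>1$, let $E_\rho(I)$ be the closed region bounded by the ellipse whose foci are the endpoints of $I$ and whose semi-axes have sum $\rho l$.

\begin{lemma}\label{l:ellipse}
Let $f$ be holomorphic near $E_2(I)$. Suppose that $|f|\le B$ on $E_2(I)$ and $|f|\le b\le B$ on $I$.
\begin{enumerate}
\item We have $|f|\le\sqrt{bB}$ on the disc of radius $l/3$ about the midpoint of $I$.
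\item If $b=1$ and $B=e^{2k}$ with $k\ge2$, then $|f'|\le36k^2/l$ on $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate the midpoint to $0$ and apply the three circles theorem to $f(l(u+u^{-1})/2)$ on $1\le|u|\le2$. This gives $|f|\le b^{1-\lambda}B^\lambda$ on $E_{2^\lambda}(I)$ for $0<\lambda\le1$. For (1), take $\lambda=1/2$. For (2), take $2^\lambda=e^{1/k}$. Then $|f|\le18$ on $E_{2^\lambda}(I)$, which contains all points within $l(\cosh(1/k)-1)\ge l/(2k^2)$ of $I$. Now apply Cauchy's estimate.
\end{proof}

A real function with
\begin{equation}\label{e:omega}
F'(x)=\re(\omega x^{-s-1}),\qquad\omega\in\K\setminus\{0\},
\end{equation}
extends holomorphically to $\C\setminus(-\infty,0]$, with $F'(z)=\frac12(\omega z^{-s-1}+\bar\omega z^{-\bar s-1})$. If $|F(1)|\le|\omega|$, then integration gives
\begin{equation}\label{e:size}
|F(z)|\le|\omega|\,(2|z|)^{O(1)}\qquad(\re z\ge1).
\end{equation}
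The next lemma limits the cancellation among the shifts of $F$.

\begin{lemma}\label{l:nonvanish}
There is a constant $C_1\ge1$ with the following property. Let $M$ be a sufficiently large integer, let $F$ satisfy \eqref{e:omega} and $|F(1)|\le|\omega|$, and let $x_0,\dots,x_{M-1}\in\{-1,0,1\}$ be not all zero. Then $\xi(z)=\sum_{m<M}x_mF(z+m)$ satisfies
\[
\max_{M\le z\le3M}|\xi(z)|\ge|\omega|e^{-C_1\sqrt M}.
\]
\end{lemma}

\begin{proof}
We may assume that $|\omega|=1$. After shifting $z$ by less than $M$, it is enough to assume $x_0\ne0$ and to bound the maximum over $I=[2M,3M]$ from below.

Put $A=1$ if $\tau=0$, and $A=e^{\pi/|\tau|}$ otherwise. Fix an integer $r\ge1$ with $\sigma+r\ge2$ and $\sum_{m\ge1}(1+m/A)^{-\sigma-r}\le1/2$. For $x>0$ we have
\[
F^{(r)}(x)=\re(\omega_rx^{-s-r}),\qquad\omega_r=\omega\prod_{j=1}^{r-1}(-s-j),
\]
and $|\omega_r|\asymp1$ because $s$ is not a negative integer. By the choice of $A$, there is $x_*\in[1,A]$ with $|F^{(r)}(x_*)|=|\omega_r|x_*^{-\sigma-r}$. By the choice of $r$, the terms with $m\ge1$ cancel at most half of this. Hence
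\begin{equation}\label{e:tip}
|\xi^{(r)}(x_*)|\gg1.
\end{equation}

Consider $\Phi(w)=\xi^{(r)}(w^2)$ in the half-plane $\re w>1/2$. There we have
\[
|w^2+m|=|w-i\sqrt m|\,|w+i\sqrt m|\ge1/4,\qquad |w^2+m|\ge|\re(w^2)+m|.
\]
Consequently $|\Phi(w)|\ll\sum_{m\ge0}|w^2+m|^{-\sigma-r}\ll1$, uniformly in $M$.

Let $W=\sqrt{5M/2}$, and map the half-plane onto the unit disc by $\zeta=(w-W)/(w+W-1)$. The point $w=\sqrt{x_*}$ goes to a point $\zeta_*$ with $1/2\le|\zeta_*|\le1-1/(2W)$. Apply the three circles theorem with radii $1/200$, $|\zeta_*|$ and $1$. The inner circle receives the exponent $\log|\zeta_*|/\log(1/200)\gg1/W$. So by \eqref{e:tip}, there is a point on the inner circle where $|\Phi|\ge e^{-O(W)}$. At this point $|w^2-5M/2|\le M/12$.

Cauchy's estimate now gives
\[
\max_{|z-5M/2|\le M/6}|\xi(z)|\ge e^{-O(\sqrt M)}.
\]
By \eqref{e:size}, $|\xi|\le M^{O(1)}$ on $E_2(I)$. Lemma \ref{l:ellipse}(1) then shows that $\max_I|\xi|\ge e^{-O(\sqrt M)}$.
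\end{proof}

We now prove Theorem \ref{t:phase} at the shortest length.

\begin{lemma}\label{l:block}
There are constants $c_0,C_2,T_0>0$ and $0<\kappa<1/2$ such that, if $T\ge T_0$, $C_2\log^2T\le X\le2C_2\log^2T$, $\beta\in\R$ and $F$ satisfies \eqref{e:phase}, then
\[
\sum_{\kappa X<n+\beta\le X}\|F(n+\beta)\|^2\ge c_0.
\]
\end{lemma}

\begin{proof}
Put
\[
k=\log T,\qquad\epsilon=\frac1{4C_1^2},\qquad M=\lfloor\epsilon k^2\rfloor,\qquad Q=\lceil600/\epsilon\rceil.
\]
We shall choose a constant $K\ge4$, then $c_0$, and finally $T_0$. We take $C_2=2KQ\epsilon$ and $\kappa=1/(6K)$.

Replace $F(x)$ by $F(Qx)$. This replaces $X$ by $Y=X/Q\in[2KM,5KM]$, and the points $n+\beta$ by the set $\Lambda=(\Z+\beta)/Q$, which is invariant under integer shifts. Let $e(z)\in[-1/2,1/2)$ be congruent to $F(z)$ modulo $1$. We assume that
\[
S:=\sum_{z\in\Lambda\cap[M,2KM]}e(z)^2<c_0
\]
and derive a contradiction.

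The function $F$ satisfies \eqref{e:omega} with $|\omega|=TY^\sigma=e^{k+O(\log k)}$. Subtracting an integer, we may assume that $0\le F(1)<1$. By \eqref{e:size},
\begin{equation}\label{e:B}
M|F(z)|\le B:=e^{2k}\qquad(\re z\ge1,\ |z|\le10KM).
\end{equation}
We sort the vectors $y\in\{-1,1\}^M$ in two ways.

\emph{Sorting by moments.} Put $J=\lceil3k/\log(K/2)\rceil$ and
\[
\mu_j(y)=\sum_{m<M}y_m(m/M)^j\in[-M,M].
\]
Cut $[-M,M]$ into intervals of length at most $1/B$, and record which of them contains $\mu_j(y)$, for each $0\le j<J$. The number of possible records is at most
\[
(2MB+1)^J\le e^{3kJ}\le\exp\Big(\frac{9k^2}{\log(K/2)}+3k\Big)\le2^{M/4},
\]
provided that $K$ is large enough in terms of $\epsilon$. We fix such a $K$.

\emph{Sorting by errors.} Let $\Lambda'=\Lambda\cap[M,KM+1]$, so that $\#\Lambda'\le KQM$. For $z\in\Lambda'$, put $u_z(y)=\sum_{m<M}y_me(z+m)$, and let $b_z(y)$ be an integer nearest to $10u_z(y)$. Then $|b_z(y)|\le400u_z(y)^2$. The average of $\sum_zu_z(y)^2$ over $y$ is at most $MS$. So at least half of all $y$ satisfy
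\[
\sum_{z\in\Lambda'}|b_z(y)|\le800c_0M.
\]
For any $\lambda>0$, the number of integer vectors $(b_z)$ obeying this inequality is at most
\[
e^{800\lambda c_0M}\Big(\sum_{b\in\Z}e^{-\lambda|b|}\Big)^{KQM}.
\]
This is at most $2^{M/4}$ if we take $\lambda$ large and then $c_0$ small.

Since $2^{M-1}>2^{M/2}$, two distinct vectors $y,y'$ have the same moment record and the same $(b_z)$. Put $x=(y-y')/2$ and $\xi(z)=\sum_{m<M}x_mF(z+m)$. The $x_m$ are integers, and $|u_z(y)-u_z(y')|\le1/10$. Therefore
\begin{equation}\label{e:nearint}
\|\xi(z)\|\le1/20\qquad(z\in\Lambda').
\end{equation}
For $KM\le z\le2KM$, expand $F(z+m)$ in powers of $m$, and bound the coefficients by \eqref{e:B} on the disc of radius $KM/2$ about $z$. We have $|\mu_j(x)|\le1/B$ for $j<J$, and $|\mu_j(x)|\le M$ for all $j$. Thus
\begin{equation}\label{e:start}
|\xi(z)|\le\frac BM\sum_{j\ge0}\Big(\frac2K\Big)^j|\mu_j(x)|\le\frac2M+2e^{-k}<\frac12\qquad(KM\le z\le2KM).
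\end{equation}

On the other hand, $C_1\sqrt M\le k/2$. So Lemma \ref{l:nonvanish} shows that $|\xi|>1$ somewhere in $[M,3M]$. By \eqref{e:start} and continuity, there is a largest $z_0\in[M,KM]$ with $|\xi(z_0)|=1/2$, and $|\xi|\le1/2$ on $I=[z_0,2z_0]$.

By \eqref{e:B} we have $|\xi|\le e^{2k}$ on $E_2(I)$. Lemma \ref{l:ellipse}(2) gives
\[
|\xi'|\le72k^2/M\le150/\epsilon\le Q/4\quad\text{on } I.
\]
The interval $[z_0,z_0+1/Q]$ contains a point $z\in\Lambda'$. At this point $1/4\le|\xi(z)|\le1/2$, which contradicts \eqref{e:nearint}.
\end{proof}

We shall also use the following fact. For $s'\in\{s,s+1\}$ and every $\theta\in\K$ with $|\theta|=1$,
\begin{equation}\label{e:interval}
|\re(\theta u^{-s'})|\gg1\quad\text{on some subinterval of $[1/2,1]$ of length $\gg1$.}
\end{equation}
This follows by compactness, since none of these functions vanishes identically.

\begin{proof}[Proof of Theorem \ref{t:phase}]
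Take $\kappa$ from Lemma \ref{l:block}, and let $C\ge C_2$ be large. Suppose first that $T\ge T_0$, and put $h=\lfloor X/(C_2\log^2T)\rfloor\ge1$. The function $F(hx)$ satisfies \eqref{e:phase} with the same $T$ and with $X/h$ in place of $X$. So Lemma \ref{l:block} applies to each residue class of $n$ modulo $h$. The whole sum is therefore at least $c_0h\gg X/\log^2T$.

Now let $T<T_0$. By \eqref{e:interval}, there is an interval in $[X/2,X]$ of length $\gg X$ on which $F$ is monotone and $|F'|\asymp T/X$. Shrinking it by a constant factor, we may assume that $F$ varies by at most $1/2$ there. It supplies $\gg X$ values $F(n+\beta)$ that are separated modulo $1$ by $\gg T/X$. At least half of them satisfy $\|F(n+\beta)\|\gg T$, so the sum is $\gg XT^2$.
\end{proof}

\section{Proofs of Theorems \ref{t:main} and \ref{t:factorial}}\label{S:proofs}
We treat the two theorems together. Identify $\K$ with $\R^d$, so that $t\cdot w=\re(\bar tw)$, and write $\ell=\log N$.
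\begin{itemize}
\item For Theorem \ref{t:main}, put $g(x)=x^{-s}$ and $G=\max_{\kappa N\le x\le N}x^{-\sigma}\asymp N^{-\sigma}$.
\item For Theorem \ref{t:factorial}, put $s=0$, $g(x)=\log x$ and $G=\log N$.
\end{itemize}
Here $\kappa$, like $c$ and $C$ below, is the constant from Theorem \ref{t:phase}. Set
\[
w_n=\frac{g(n)}G,\qquad k=\frac{N^{2/5}}{\ell^2},\qquad q=\lfloor\ell\rfloor,\qquad R=\Big\lfloor\frac N{4Cqk^2}\Big\rfloor\asymp\ell^4\sqrt k.
\]
For $j=1,2,3$, let $\cW_j$ be the list of those $w_n$ with $\kappa N<n\le N$ and $n\equiv j\pmod q$. Each of these lists has $O(N/\ell)$ entries.

\begin{lemma}\label{l:verify}
For large $N$, the lists $\cW_1,\cW_2,\cW_3$ satisfy conditions (1) and (2) of Lemma \ref{l:key} with some $D_0\asymp R$.
\end{lemma}

\begin{proof}
Split each list into $R$ blocks according to the residue of $n$ modulo $qR$. For $t\ne0$, the function $x\mapsto t\cdot g(qRx)/G$ satisfies \eqref{e:phase} with $X=N/(qR)\ge4Ck^2$. Its parameter is $T\asymp|t|$ when $g(x)=x^{-s}$, and $T=|t|/\ell$ when $g(x)=\log x$. If $1/100\le|t|\le2e^k$, then $T\ge1/(2k)$ and $\log(T+2)\le2k$. So Theorem \ref{t:phase} shows that every block $\cP$ satisfies
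\begin{equation}\label{e:blockbound}
\sum_{w\in\cP}\|t\cdot w\|^2\ge c_1:=cC\qquad(1/100\le|t|\le2e^k).
\end{equation}
Summing over the blocks gives condition (2) with $D_0=c_1R/2$. Note that $3\ell\le D_0\le k/6$.

For condition (1), let $D\in[D_0,k]$, and put $\gamma=\sqrt{10\ell/D}$ and $c_2=\min(c_1,1)/10$. For each block define
\[
\cE(\cP)=\Big\{t:\ |t|\le e^k,\ \sum_{w\in\cP}\min(\|t\cdot w\|,\gamma)\le c_2/\gamma\Big\}.
\]
For $t\in\cE(\cP)$, let $e(t)\in[-1/2,1/2)^{\cP}$ be congruent to $(t\cdot w)_{w\in\cP}$ modulo $1$. At most $\gamma^{-2}$ of its entries exceed $\gamma$ in absolute value, and the squares of the others have sum at most $c_2$. Round the former to multiples of $1/N$ and replace the latter by $0$. The resulting vector $v(t)$ satisfies
\[
|e(t)-v(t)|\le\sqrt{c_2}+N^{-1/2}.
\]
It has at most $N^{3\gamma^{-2}}=e^{3D/10}$ possible values.

If $v(t)=v(t')$, then
\[
\sum_{w\in\cP}\|(t-t')\cdot w\|^2\le|e(t)-e(t')|^2\le\big(2\sqrt{c_2}+2N^{-1/2}\big)^2<c_1,
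\]
so $|t-t'|<1/100$ by \eqref{e:blockbound}. Hence $|\cE(\cP)|\le e^{3D/10}$. The union $\cE_D$ of these sets over the blocks of $\cW_j$ has measure at most $Re^{3D/10}\le e^{D/2}$.

For $|t|\le e^k$ outside $\cE_D$, we have
\[
\sum_{w\in\cW_j}\min(\|t\cdot w\|,\gamma)\ge c_2R/\gamma.
\]
It remains to check that $c_2R\ge\ell^3\max(\gamma D,\gamma^2k)$. This holds because $R\asymp\ell^4\sqrt k$, while
\[
\gamma D\le\sqrt{10\ell k}\qquad\text{and}\qquad\gamma^2k\le10\ell k/D_0\ll\sqrt k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We first choose signs for $n\le\kappa N$ such that
\begin{equation}\label{e:initial}
z-\sum_{n\le\kappa N}a_nn^{-s}=o(N^{1-\sigma}).
\end{equation}
If $\sigma<1$, Lemma \ref{l:round} with target $0$ makes the sum $O(1+N^{-\sigma})$, which is enough.

If $\sigma=1$, fix $n_0$ and put $a_n=1$ for $n\le n_0$. Applying \eqref{e:interval} in each dyadic range shows that
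\[
\min_{|\theta|=1}\sum_{n_0<n\le\kappa N}|\theta\cdot n^{-s}|\to\infty\qquad(N\to\infty).
\]
So for large $N$, Lemma \ref{l:round} makes the left side of \eqref{e:initial} at most $2/n_0$ in absolute value. Letting $n_0$ tend to infinity slowly, we obtain \eqref{e:initial}.

Let $\cW_4$ consist of the $w_n$ with $\kappa N<n\le N$ that are not in the other three lists. By \eqref{e:interval} we have $r(\cW_4)\gg N$. By \eqref{e:initial},
\[
z':=\frac1{2G}\Big(z-\sum_{n\le\kappa N}a_nn^{-s}\Big)=o(N).
\]
Lemmas \ref{l:key} and \ref{l:verify} now give signs for $\kappa N<n\le N$ such that $\frac12\sum a_nw_n$ lies within $5e^{-k/3}$ of $z'$. Therefore
\[
\Big|\sum_{n\le N}a_nn^{-s}-z\Big|\le10Ge^{-k/3}\le e^{-k/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:factorial}]
Let $\cW_4$ consist of all $w_n$ with $n\le N$ that are not in the other three lists. These numbers lie in $[0,1]$, and $r(\cW_4)=(1/2-o(1))N$. Put $\delta=e^{-k/4}$ and
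\[
z=\frac{\log x+\delta/2-\frac12\log N!}{\log N},\qquad\text{so that}\qquad|z|\le\big(\tfrac12-\epsilon+o(1)\big)N.
\]
By Lemmas \ref{l:key} and \ref{l:verify}, there are signs with $|\frac12\sum_{n\le N}a_nw_n-z|\le5e^{-k/3}$. The integer $m=\prod_{a_n=1}n$ divides $N!$, and
\[
\log m=\frac12\log N!+\frac12\sum_{n\le N}a_n\log n=\log x+\frac\delta2+O(\ell e^{-k/3}).
\]
The error term is $o(\delta)$, so $1\le m/x\le1+\delta$.

For the last assertion, take the least $N$ with $N!\ge x^2$. Then $(N!)^{1/3}\le x\le(N!)^{1/2}$ and $N\sim2\log x/\log\log x$. The divisor $m$ has no prime factor exceeding $N\le\log x$, and $k\asymp(\log x)^{2/5}(\log\log x)^{-12/5}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be81} J. Beck, \emph{Roth's estimate of the discrepancy of integer sequences is nearly sharp}, Combinatorica \textbf{1} (1981), 319--325.

\bibitem{BH93} D. Berend and J. E. Harmse, \emph{Gaps between consecutive divisors of factorials}, Ann. Inst. Fourier \textbf{43} (1993), 569--583.

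\bibitem{BMS18} S. Bettin, G. Molteni and C. Sanna, \emph{Small values of signed harmonic sums}, C. R. Math. Acad. Sci. Paris \textbf{356} (2018), 1062--1074.

\bibitem{BMS20} S. Bettin, G. Molteni and C. Sanna, \emph{Greedy approximations by signed harmonic sums and the Thue--Morse sequence}, Adv. Math. \textbf{366} (2020), 107068.

\bibitem{BEK} P. Borwein, T. Erd\'elyi and G. K\'os, \emph{Littlewood-type problems on $[0,1]$}, Proc. London Math. Soc. \textbf{79} (1999), 22--46.

\bibitem{EH64} P. Erd\H os and H. Heilbronn, \emph{On the addition of residue classes mod $p$}, Acta Arith. \textbf{9} (1964), 149--159.

\bibitem{GTZ20} A. Gambini, R. Tonon and A. Zaccagnini, \emph{Signed harmonic sums of integers with $k$ distinct prime factors}, with an addendum by J. Benatar and A. Nishry, arXiv:1911.11969.

\bibitem{Ho63} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

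\bibitem{Hu26} S. D. Hughes, \emph{Sums of distinct divisors of factorials}, arXiv:2609.10902.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem{KMS} O. Klurman, M. Munsch and Y.-C. Sun, \emph{Small values of signed harmonic sums and logarithmic means of multiplicative functions}, arXiv:2605.04694.

\bibitem{Ko26} S. Korsky, \emph{Approximating $1$ by sums of unit fractions}, arXiv:2607.04157.

\bibitem{LS} Y. P. Liu and M. Sawhney, \emph{On further questions regarding unit fractions}, Int. Math. Res. Not. (2026), no.~2, rnaf382.

\bibitem{Ol68} J. E. Olson, \emph{An addition theorem modulo $p$}, J. Combin. Theory \textbf{5} (1968), 45--52.

\bibitem{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\re s>7/8$}, preprint, 2026, \url{github.com/openai/math}.

\bibitem{Pi46} C. Pisot, \emph{R\'epartition (mod 1) des puissances successives des nombres r\'eels}, Comment. Math. Helv. \textbf{19} (1946), 153--160.

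\bibitem{Sp85} J. Spencer, \emph{Six standard deviations suffice}, Trans. Amer. Math. Soc. \textbf{289} (1985), 679--706.

\end{thebibliography}

\end{document}
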